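\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\begin{document}

\title[Linear repetitivity and non-polytopal windows]{Linear repetitivity for cut and project sets\\ with non-polytopal windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearly repetitive cut and project sets have been characterized for cubical windows by Haynes, Koivusalo, and Walton, and for polytopal windows in later work of Koivusalo and Walton. We extend the characterization to all convex windows and all piecewise $C^1$ windows, by proving that in these classes low patch complexity forces the window to be polytopal.

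For unrestricted windows the arithmetic is quite different. A cut and project set contains a linearly repetitive Delone set if and only if its physical space satisfies the Brjuno condition. Moreover, in every dimension and codimension, almost every physical space has a window with boundary of measure zero for which the whole cut and project set is linearly repetitive. We also show that a repetitive Delone set satisfies a subadditive ergodic theorem only if it is linearly repetitive.
\end{abstract}

\maketitle

\section{Introduction}

A Delone set in $\R^d$ is called {\bf linearly repetitive (LR)} when, for some constant $C$, each of its patches of radius $r\ge1$ has a copy within distance $Cr$ of every point of $\R^d$. The notion goes back to Durand \cite{Dur} for subshifts, and to Lagarias and Pleasants \cite{LP}, who proposed it as a definition of perfect order in quasicrystals. It implies a uniform subadditive ergodic theorem \cite{DL}, which is a basic tool in the study of Schr\"odinger operators and lattice gases on aperiodic point sets.

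Lagarias and Pleasants asked which cut and project sets are LR \cite[Problem 8.3]{LP}. Haynes, Koivusalo, and Walton \cite[Theorem 1.1]{HKW} gave the answer for cubical windows, in terms of a rank condition and a Diophantine condition. Their theorem was extended to weakly homogeneous convex polytopes by Koivusalo and Walton \cite{KW}, and to all polytopal windows by Walton \cite{Wal}. These results describe patches by means of hyperplane arrangements, so they do not apply to a disc, to a convex body with infinitely many faces, or to a fractal window. In this paper we treat such windows.

We first fix the setting. Let $k=d+n$ with $d,n\ge1$, let $L:\R^d\to\R^n$ be linear, and let the {\bf physical space} $E\subseteq\R^k$ be the graph of $L$. We always assume that $E$ is totally irrational, that is, dense modulo $\Z^k$. After a shear we may identify $\Z^k$ with
\[\Gamma=\{(x,y-Lx):x\in\Z^d,\ y\in\Z^n\}\subseteq\R^d\times\R^n.\]
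We write points of $\R^d\times\R^n$ as $v=(\bar v,v^*)$, so that $\Gamma^*$ is dense in $\R^n$. A {\bf window} is a nonempty compact set $\W\subseteq\R^n$ which is the closure of its interior, and $s\in\R^n$ is {\bf regular} if $\Gamma^*+s$ avoids $\partial\W$. A {\bf $k$ to $d$ cut and project set} is a set
\[Y=\pi(Z_s),\qquad Z_s=\{\gamma\in\Gamma:\gamma^*+s\in\W\},\]
where $s$ is regular and $\pi$ is a projection onto $E$ which is injective on $\Z^k$. It is aperiodic exactly when $\gamma\mapsto\gamma^*$ is injective on $\Gamma$.

\begin{theorem}\label{thm.Class}
An aperiodic cut and project set whose window $\W$ is convex or piecewise $C^1$ is LR if and only if
\begin{itemize}
\item[(LR0)] $\W$ is polytopal,
\item[(LR1)] $\sum_{j\in f}m_j=d$ for every flag $f$, and
\item[(LR2)] there is a $c>0$ such that, for all $r\ge1$ and all $i$, the distance from an $r$-vertex to an $r$-hyperplane of type $i$ is either $0$ or at least $cr^{-m_i}$.
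\end{itemize}
If {\rm (LR0)} fails, then the number $p(r)$ of patches of size $r$ satisfies $p(r)/r^d\to\infty$.
\end{theorem}

Here $\W$ is {\bf piecewise $C^1$} if $\partial\W$ contains finitely many connected $C^1$ hypersurfaces, each open in $\partial\W$, whose union is dense in $\partial\W$ and omits only a set of $(n-1)$-dimensional Hausdorff measure zero. Every semialgebraic window is of this kind. A window is {\bf polytopal} if it is a finite union of convex polytopes. Its boundary is then covered by the finitely many hyperplanes $H_i$ for which $\W$ coincides, near some point of $H_i$, with a half-space bounded by $H_i$. Let $\ph_i\ne0$ be a linear form which is constant on $H_i$, and let $m_i+1$ be the rank of the group $\ph_i(\Gamma^*)$. This group is dense in $\R$, so $m_i\ge1$. A {\bf flag} is a set of $n$ indices whose forms are linearly independent. An {\bf $r$-hyperplane of type $i$} is a translate $H_i+\gamma^*$ with $\gamma\in\Gamma$ and $|\gamma|\le r$, and an {\bf $r$-vertex} is the common point of $n$ such hyperplanes whose types form a flag.

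For the unit cube, (LR1) and (LR2) reduce to the two conditions of \cite[Theorem 1.1]{HKW}. For polytopal windows they are a reformulation of the characterization in \cite{Wal}. What is new in Theorem \ref{thm.Class} is the necessity of (LR0), together with the last assertion. Walton suggests in the introduction of \cite{Wal} that LR, and even low complexity, should require the window to be polytopal or fractal, and the theorem confirms this for convex and piecewise $C^1$ windows. There is an analogous rigidity for Markov partitions of toral automorphisms \cite{Caw}.

Rauzy fractals \cite{Rau} show that (LR0) is not necessary for general windows. One might still expect LR to require some form of bad approximability, as it does in \cite{HKW,KW,Wal}. This is false. Let
\[\omega(j)=\max\{\|L^T\xi\|^{-1}:\xi\in\Z^n,\ 0<|\xi|\le2^j\},\]
where $\|\cdot\|$ is the distance to the nearest integer vector. The {\bf Brjuno condition}, familiar from small divisor theory, is
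\begin{equation}\tag{B}
\sum_{j\ge0}2^{-j}\log\omega(j)<\infty.
\end{equation}

\begin{theorem}\label{thm.Brjuno}
A cut and project set, with any window, contains an LR Delone subset of $E$ if and only if $L$ satisfies {\rm (B)}. In particular, if {\rm (B)} fails then no window gives an LR cut and project set.
\end{theorem}

To make the subset a cut and project set in its own right, we use a version of the recurrent Diophantine condition from the theory of quasiperiodic cocycles (see \cite{AK}). We say that $L$ satisfies (RD) if there are $C\ge1$ and $\tau>0$, with $\tau(d-1)<n$, such that for infinitely many integers $\ell\ge0$,
\begin{equation}\tag{RD}
\omega(\ell+j)\le C\,2^{\ell n/d+\tau j}\quad\text{for all }j\ge0.
\end{equation}

\begin{theorem}\label{thm.Window}
If $L$ satisfies {\rm (RD)}, then there is a window, with boundary of Lebesgue measure zero, for which the cut and project sets formed from $E$ are LR. This applies to almost every $L$, and to every badly approximable $L$.
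\end{theorem}

The closest earlier constructions that we know of use multidimensional continued fractions to find fractal windows for almost every translation of a torus of low dimension (see \cite{BST}). Those constructions do not give linear repetitivity for typical translations. Our next statement should be compared with \cite[Corollary 1.5]{HKW}.

\begin{corollary}\label{cor.Size}
Let $1\le d<k$. The set of $L$ for which some window gives an aperiodic LR cut and project set has full Lebesgue measure, and is meagre. If only convex and piecewise $C^1$ windows are allowed, then it has measure zero, and it is empty for $d<k/2$.
\end{corollary}

Finally we consider subadditive ergodic theorems. Besbes, Boshernitzan, and Lenz \cite{BBL} proved that an aperiodic Delone set is LR if and only if it satisfies two conditions, (PQ) and (U), and they asked in \cite[Remark 5]{BBL} whether (U) can be dropped. This is known in one dimension by work of Boshernitzan (see \cite{BBL}), for cubical windows by \cite[Theorem 1.4]{HKW}, and for polytopal windows by \cite{Wal}. It turns out that no cut and project structure is needed.

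\begin{theorem}\label{thm.PQ}
A Delone set in $\R^d$ is LR if and only if it satisfies {\rm (PQ)}. Hence a repetitive Delone set, and in particular a cut and project set with any window, satisfies a subadditive ergodic theorem if and only if it is LR.
\end{theorem}

\section{Definitions and preliminary results}

\subsection{Summary of notation}
We write $|\cdot|$ for the maximum norm and, except in Sections \ref{sec.PQdef} and \ref{sec.PQ}, we use it for all distances and Lipschitz constants. The closed ball with center $y$ and radius $r$ is $B(y,r)$. If $X\subseteq\R^d\times\R^q$ and $B\subseteq\R^d$, then $X|_B=X\cap(B\times\R^q)$ is the part of $X$ {\bf over} $B$. We call $X$ {\bf $t$-dense} if it has a point over every ball of radius $t$. The symbols $\ll$, $\gg$, and $O(\cdot)$ have their usual meanings.

\subsection{Results from Diophantine approximation}\label{sec.Dioph}
We use two classical transference principles \cite[Chapter V]{Cas1}. First, if a linear form $\ph$ satisfies $|\ph(x)|\gg|x|^{-m}$ on $\Z^{m+1}\setminus\{0\}$, then every point of a fixed bounded interval is within $O(t^{-m})$ of a value $\ph(x)$ with $x\in\Z^{m+1}$ and $|x|\le t$. Second, if $L$ is {\bf badly approximable}, meaning that $\|Lx\|\gg|x|^{-d/n}$ on $\Z^d\setminus\{0\}$, then $\omega(j)\ll2^{jn/d}$.

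Conditions (B) and (RD) can be handled together. Each provides a nondecreasing sequence $Q_j\ge1$ and a set $\LL$ of nonnegative integers with
\begin{equation}\label{eqn.Q}
\sum_{j\ge0}2^{-j}\log Q_j<\infty,\qquad\omega(\ell+j)\le Q_j2^{\ell n/d}\quad(\ell\in\LL,\ j\ge0).
\end{equation}
Under (B) we take $\LL=\{0\}$ and $Q_j=\omega(j)$. Under (RD) the set $\LL$ is infinite and $Q_j=C2^{\tau j}$. For $\ell\in\LL$ put
\[R_\ell=2^{\ell n/d},\qquad\theta_\ell=2^{-\ell},\qquad\B_{\ell,j}=\{v:|\bar v|\le Q_jR_\ell,\ |v^*|\le2^{-j}\theta_\ell\}.\]

\begin{lemma}\label{lem.Bases}
The following hold, with implied constants depending only on $k$.
\begin{itemize}
\item[(i)] $\Gamma$ has a basis $b^{\ell,j}$ contained in $O(1)\B_{\ell,j}$.
\item[(ii)] The coordinates in this basis of a point of $t\B_{\ell,j}$ are $\ll tQ_j^d2^{-jn}$.
\item[(iii)] Under {\rm (RD)}, for each $D>0$ there is an $\eta\in(0,1)$ such that, for all $\ell\in\LL$, the only $\gamma\in\Gamma$ with $|\bar\gamma|\le DR_\ell$ and $|\gamma^*|\le3\eta\theta_\ell$ is $0$.
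\end{itemize}
\end{lemma}
\begin{proof}
The lattice dual to $\Gamma$ consists of the vectors
\begin{equation}\label{eqn.Dual}
(L^T\xi+u,\xi),\qquad u\in\Z^d,\ \xi\in\Z^n.
\end{equation}
By \eqref{eqn.Q}, each nonzero one satisfies $Q_jR_\ell|L^T\xi+u|\ge1$ or $2^{-j}\theta_\ell|\xi|\ge1$. So the first minimum of the dual lattice, for the body polar to $\B_{\ell,j}$, is at least $1$. By Mahler's theorem, its product with the last minimum of $\Gamma$ for $\B_{\ell,j}$ is at most $k!$ \cite[Chapter VIII, Theorem VI]{Cas2}. A lattice has a basis whose norms are at most $k$ times its last minimum \cite[Chapter V, Lemma 8]{Cas2}, and (i) follows.

Part (ii) is Cramer's rule, since $\Gamma$ has covolume $1$ and $R_\ell^d\theta_\ell^n=1$. For (iii), suppose that $3\eta\le2^{-j}D/Q_j$. Then $\gamma\in(D/Q_j)\B_{\ell,j}$, so its integer coordinates are $\ll DQ_j^{d-1}2^{-jn}$. This tends to $0$ as $j\to\infty$ because $\tau(d-1)<n$, so it is enough to fix a large $j$.
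\end{proof}

\subsection{Patterns in cut and project sets}\label{sec.Patterns}
Let $Z\subseteq\Gamma$ be nonempty, with $Z^*$ bounded. Its {\bf patch of size $r$} at $z\in Z$ is $(Z-z)|_{B(0,r)}$. We call $Z$ LR if there is a $C\ge1$ such that, for all $r\ge1$, the points at which any given patch of size $r$ occurs form a $Cr$-dense set. The point $\pi(\gamma)$ differs from $(\bar\gamma,L\bar\gamma)$ by a linear function of $\gamma^*$, which is bounded on $Z-Z$. Therefore $Z$ is LR if and only if $\pi(Z)$ is an LR Delone set in $E$ (compare \cite[Section 2.3]{HKW}).

Now fix a window. For regular $w\in\W$ let $P_r(w)=Z_w|_{B(0,r)}$, so that the patch of size $r$ at $\gamma\in Z_s$ is $P_r(\gamma^*+s)$. The function $P_r$ is locally constant on the regular points of $\W$ and has finitely many level sets, which we call {\bf $r$-domains}. Since $\Gamma^*$ is dense, $p(r)$ is the number of $r$-domains. For the same reason, if $s$ and $s'$ are regular then $Z_{s'}$ agrees over each bounded set with a translate of $Z_s$. Thus LR does not depend on $s$. Clearly LR implies that $p(r)\ll r^d$. The next fact is standard.

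\begin{lemma}\label{lem.Diam}
The largest diameter of an $r$-domain tends to $0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
Let $w\ne w'$ be points of $\W$. A nonempty compact set is not contained in a nontrivial translate of itself, so the open set $\operatorname{int}\W\setminus(\W+w-w')$ is nonempty. Hence some $\gamma\in\Gamma$ satisfies $w+\gamma^*\in\operatorname{int}\W$ and $w'+\gamma^*\notin\W$. These are open conditions on $(w,w')$. By compactness, for each $\eta>0$ finitely many $\gamma$ serve for all pairs with $|w-w'|\ge\eta$.
\end{proof}

We also quote the following consequence of \cite[Theorem 2.6]{Wal}, which extends work of Julien \cite{Jul}.

\begin{theorem}[\cite{Wal}]\label{thm.Cpx}
An aperiodic cut and project set with polytopal window satisfies $p(r)\ll r^d$ if and only if, for every flag $f$, the ranks of the groups $\Gamma^*\cap\ker\ph_j$, $j\in f$, have sum $k(n-1)$.
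\end{theorem}
These ranks are $k-m_j-1$, so the condition is (LR1).

\subsection{Subadditive ergodic theorems and (PQ)}\label{sec.PQdef}
Let $Y\subseteq\R^d$ be a Delone set, and let $P$ be the patch of $Y$ in a Euclidean ball of radius $r$ about a point of $Y$. For a cube $C$, consider the largest proportion of $C$ that can be filled by disjoint balls of radius $r$, contained in $C$ and centered at occurrences of $P$. Let $\nu'(P)$ be the lower limit of this proportion as $\operatorname{vol}C\to\infty$. {\bf Condition (PQ)} says that $\nu'(P)$ is bounded away from $0$ over all patches with $r\ge1$.

A {\bf subadditive ergodic theorem} holds for $Y$ if $F(C)/\operatorname{vol}C$ converges along growing cubes, for each real function $F$ on bounded sets which is subadditive on disjoint unions and satisfies $F(B+x)=F(B)$ whenever $(B+x)\cap Y=(B\cap Y)+x$. For repetitive Delone sets this is equivalent to (PQ) \cite[Theorem 1]{BBL}, and LR implies (PQ) \cite[Section 4]{BBL}.

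\section{Proof of Theorem \ref{thm.Class}}

\subsection{Low complexity forces a polytopal window}
If $n=1$ then every convex or piecewise $C^1$ window is polytopal, so in this subsection we take $n\ge2$. Call $y\in\partial\W$ {\bf smooth}, with {\bf tangent form} $\ph\ne0$, if for every $\ep>0$ there is an $\ep$-Lipschitz function $g:\R^n\to\R$ with $g(0)=0$ such that, near $0$, the set $\W-y$ coincides with $\{\ph+g\ge0\}$ or with $\{\ph+g\le0\}$. The linear form $\ph$ may be replaced by any nonzero multiple.

\begin{prop}\label{prop.Rigid}
Suppose that $Y$ is aperiodic, that the tangent forms at smooth points span the dual of $\R^n$, and that infinitely many of them are pairwise non-proportional. Then $p(r)/r^d\to\infty$.
\end{prop}
\begin{proof}
We will tell $r$-domains apart by their lowest points, and by the directions in which they approach these points.

Choose a basis consisting of tangent forms. For some member of the basis, infinitely many non-proportional tangent forms lie outside the span of the other members. So in suitable linear coordinates $u=(u',u_n)$ the forms $u_1,\ldots,u_{n-1}$ are tangent forms, and so is $u_n-a\cdot u'$ for infinitely many $a\in\R^{n-1}$. Fix any $J\ge1$, and $J$ distinct forms $\psi_j(u)=u_n-a_j\cdot u'$ of the second kind. Choose $e'\in(0,\infty)^{n-1}$ for which the numbers $a_j\cdot e'$ are distinct, and relabel so that they increase. Let $e^{(j)}=(e',t_j)$, with $t_j$ slightly larger than $a_j\cdot e'$. Put
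\[h(u)=u_n+T(u_1+\cdots+u_{n-1}),\qquad T>\max_j|a_j|,\]
and define the cones
\[K_j=\{u:u_1,\ldots,u_{n-1},\psi_j(u)\ge-\ep|u|\}.\]
If $\ep=0$ then $h>0$ on $K_j\setminus\{0\}$. By compactness we can fix $\ep>0$ so small that, for all $j$,
\begin{itemize}
\item[(a)] $h>0$ on $K_j\setminus\{0\}$,
\item[(b)] the forms $u_1,\ldots,u_{n-1},\psi_j$ all exceed $\ep|e^{(j)}|$ at $e^{(j)}$,
\item[(c)] $e^{(j)}\notin K_{j'}$ for $j'>j$, and
\item[(d)] the inverse of the map $u\mapsto(u',\psi_j(u))$ has norm less than $1/(2\ep)$.
\end{itemize}

Fix $j$, and write $\ph_1,\ldots,\ph_n$ for $u_1,\ldots,u_{n-1},\psi_j$. Let $y_i$ and $g_i$ be corresponding smooth points and $\ep$-Lipschitz functions. Choose $\beta_i\in\Gamma$ with $\beta_i^*$ close to $y_i$, and let
\[F_i(x)=(\ph_i+g_i)(x+\beta_i^*-y_i).\]
By (d) and the contraction principle, the $F_i$ have a common zero $x_j$, with $|x_j|\ll\max_i|\beta_i^*-y_i|$. If the $\beta_i^*$ are close enough to the $y_i$, then there is an $\eta>0$ with the following property: when $x,x'\in B(x_j,\eta)$ and $F_i(x)>0>F_i(x')$, exactly one of $x+\beta_i^*$ and $x'+\beta_i^*$ belongs to $\W$. Note also that
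\begin{equation}\label{eqn.Flat}
|F_i(x_j+u)-\ph_i(u)|\le\ep|u|.
\end{equation}

Take $r$ so large that, for every $j$, all of the $|\bar\beta_i|$ are at most $r/2$ and all $r$-domains have diameter less than $\eta$. Suppose that $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eqn.Good}
|\bar\gamma|\le r/2\quad\text{and}\quad x:=x_j+\gamma^*\in\operatorname{int}\W.
\end{equation}
Regular points are dense, so there is a sequence of them tending to $x$ with limiting direction $e^{(j)}$. After passing to a subsequence, it lies in a single $r$-domain $U=U(j,\gamma)\subseteq B(x,\eta)$. By (b) and \eqref{eqn.Flat}, we have $F_i(w-\gamma^*)>0$ for late terms $w$ of the sequence. Whether $w+(\beta_i-\gamma)^*$ belongs to $\W$ does not depend on $w\in U$. Hence $F_i(w-\gamma^*)\ge0$ for all $w\in U$ and all $i$, and \eqref{eqn.Flat} gives
\[U(j,\gamma)\subseteq x+K_j.\]
By (a), $x$ is the unique point at which $h$ attains its minimum on the closure of $U$.

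It follows that $U(j,\gamma)=U(j',\gamma')$ implies $x_j+\gamma^*=x_{j'}+\gamma'^*$. Then (c) forces $j=j'$, and aperiodicity forces $\gamma=\gamma'$. Finally, since $\Gamma^*$ is dense and $\R^k/\Gamma$ is compact, there is a $t$ with $\Gamma+(B(0,t)\times\operatorname{int}\W)=\R^k$. So for large $r$ and each $j$ there are at least $cr^d$ solutions of \eqref{eqn.Good}, where $c>0$ depends only on $\Gamma$ and $\W$. Thus $p(r)\ge cJr^d$ for all large $r$, and $J$ was arbitrary.
\end{proof}

Suppose that $\W$ is convex. Near a boundary point with a unique supporting hyperplane, $\partial\W$ is the graph over that hyperplane of a convex function whose subgradients tend to $0$ at the point. Such a point is therefore smooth. Moreover, $\W$ is the intersection of its supporting half-spaces at these points \cite[Theorem 18.8]{Roc}. Since $\W$ is bounded, the tangent forms span. If there are only finitely many of them up to scalars, then $\W$ is a polytope.

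Suppose next that $\W$ is piecewise $C^1$. Since $\W$ is the closure of its interior, it lies locally on exactly one side of each of the given hypersurfaces, so all of their points are smooth. If the tangent forms all vanished on a line, then by Sard's theorem the projection of $\partial\W$ along that line would have measure zero in $\R^{n-1}$. This is impossible, since it is also the projection of $\W$. So the tangent forms span. If there are only finitely many up to scalars, then each of the connected hypersurfaces lies in a hyperplane. In that case finitely many hyperplanes cover $\partial\W$, and $\W$ is the union of the closures of some of the cells which they cut out.

In both cases, Proposition \ref{prop.Rigid} shows that $p(r)/r^d\to\infty$ unless (LR0) holds.

\subsection{Polytopal windows}\label{sec.Poly}
By the above and Theorem \ref{thm.Cpx}, LR implies (LR0) and (LR1). We now assume these two conditions and show that LR is equivalent to (LR2). The method is that of \cite{HKW,KW,Wal}, and we include the argument because our form of the Diophantine condition is different.

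Let $f$ be a flag. By (LR1), the map $\gamma\mapsto(\ph_j(\gamma^*))_{j\in f}$ embeds $\Gamma$ with finite index in $\bigoplus_{j\in f}\ph_j(\Gamma^*)$. Hence the subgroup $\Gamma_j$ on which all coordinates but the $j$th vanish has rank $m_j+1\ge2$, and $\Gamma_j^*$ is dense in a line. Every index lies in a flag, so $\Gamma^*\cap\ker\ph_i$ is dense in $\ker\ph_i$ for all $i$. Also, by exchanging $j$ for $i$ in (LR1), we see that
\begin{equation}\label{eqn.Exchange}
\text{if }\ \ph_i=\sum_{j\in f}a_j\ph_j\ \text{ then }\ m_j=m_i\ \text{ whenever }a_j\ne0.
\end{equation}

Suppose that (LR2) holds and that $r$ is large. The $r$-hyperplanes cut $\W$ into convex cells, on each of which $P_r$ is constant. A cell has $O(1)$ facets and vertices. By (LR2), the average of its vertices is at distance $\gg r^{-m_i}$ from each facet hyperplane of type $i$. By \eqref{eqn.Exchange}, the cell therefore contains a translate of
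\[\{u:|\ph_j(u)|\le c'r^{-m_j}\text{ for }j\in f\},\]
with $c'>0$ fixed. Condition (LR2) also gives $|\ph_j(\gamma^*)|\gg|\gamma|^{-m_j}$ on $\Gamma_j\setminus\{0\}$. By transference in each $\Gamma_j$, any point of $B(s,1)$ can be moved into any cell by adding some $\gamma^*$ with $|\gamma|\ll r$. Since $\{\gamma\in\Gamma:|\gamma^*|\le1\}$ is $1$-dense, $Z_s$ is LR.

Conversely, suppose that $Z_s$ is LR. We claim that there is a $C$ such that, for large $r$, no $Cr$-domain $U$ has points strictly on both sides of an $r$-hyperplane $H_i+\gamma^*$. Suppose that $U$ does, and let $x$ be a point of the hyperplane between two such points. Choose $y_i\in H_i$ and $\eta>0$ so that $\W$ agrees on $B(y_i,2\eta)$ with a half-space bounded by $H_i$. By the density noted above there is a $\beta\in\Gamma$ with $\ph_i(\beta^*)=0$, $|\beta|\ll r$, and $|x+(\beta-\gamma)^*-y_i|\le\eta$. By Lemma \ref{lem.Diam}, the set $U+(\beta-\gamma)^*$ lies in $B(y_i,2\eta)$, so it meets both $\W$ and its complement. This is impossible if $Cr\ge|\beta-\gamma|$, which proves the claim.

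It follows that any $n$-dimensional convex polytope $\Delta\subseteq\W$ with facets in $r$-hyperplanes contains a $Cr$-domain. The corresponding patch has lower density $\gg r^{-d}$ by LR, and upper density at most $\operatorname{vol}\Delta$ by Weyl's equidistribution theorem. Hence $\operatorname{vol}\Delta\gg r^{-d}$.

Now let $v$ be an $r$-vertex with flag $f$, at distance $\delta\in(0,r^{-m_i}]$ from an $r$-hyperplane $H$ of type $i$. Let $I\subseteq f$ be the set of $j$ with $a_j\ne0$ in \eqref{eqn.Exchange}. In the coordinates $\ph_j$, $j\in I$, the hyperplane $H$ and those defining $v$ bound a simplex of diameter $\ll\delta$. For $j\in f\setminus I$, Dirichlet's theorem gives a $2r$-hyperplane of type $j$ at positive distance $\ll r^{-m_j}$ from $v$. Altogether these hyperplanes bound a polytope of small diameter, and of volume
\[\ll\delta^{|I|}\prod_{j\in f\setminus I}r^{-m_j}=(\delta r^{m_i})^{|I|}r^{-d}.\]
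Since $|v|\ll r$, a translate of this polytope by some $\gamma^*$ with $|\gamma|\ll r$ lies in $\W$. Therefore $\delta\gg r^{-m_i}$ for large $r$. Bounded values of $r$ involve only finitely many distances, so (LR2) holds. This completes the proof of Theorem \ref{thm.Class}.

\section{Proofs of Theorems \ref{thm.Brjuno} and \ref{thm.Window}}

\subsection{Necessity of the Brjuno condition}
The main estimate here, \eqref{eqn.Summable}, is an analogue of the criterion of Bressaud, Durand, and Maass \cite{BDM} for continuous eigenvalues of linearly recurrent systems. In our setting it has a short geometric proof.

Let $Z\subseteq\Gamma$ be LR with constant $C$, and with $Z^*$ bounded. Fix $z_0\in Z$, let $O_r$ be the set of points of $Z$ with the same patch of size $r$ as $z_0$, and let
\[V_r=\{z-z':z,z'\in O_r,\ |\bar z-\bar z'|\le3Cr\}.\]
Since $O_r$ is $Cr$-dense, every element of $O_r-O_r$ is a sum of elements of $V_r$. Let $w(r)$ be the sum of the diameters of the $n$ coordinate projections of $O_r^*$, and let $A=8C^2$.

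Take $v=z-z'\in V_r$. The patch of size $4Cr$ at $z'$ contains the patches of size $r$ at both $z$ and $z'$, and it occurs at some point $z_0+u$ with $|\bar u|\le4C^2r$. This occurrence lies within the patch of size $Ar$ at $z_0$. Therefore $O_r$ contains both $O_{Ar}+u$ and $O_{Ar}+u+v$, which gives $w(r)\ge w(Ar)+|v^*|$. Writing $\alpha_m=\max\{|v^*|:v\in V_{A^m}\}$, we obtain by telescoping that
\begin{equation}\label{eqn.Summable}
\sum_{m\ge0}\alpha_m\le w(1)<\infty.
\end{equation}

Given $\xi\in\Z^n\setminus\{0\}$, choose the dual vector \eqref{eqn.Dual} whose first component has norm $\|L^T\xi\|$. This component is nonzero by total irrationality, so the inner product with this vector is unbounded on $O_r-O_r$. It is therefore a nonzero integer at some element of $V_r$. With $r=A^m$ this gives
\[1\le3dCA^m\|L^T\xi\|+n\alpha_m|\xi|.\]
Thus $\omega(j)\le6dCA^m$ whenever $2n\alpha_m\le2^{-j}$. If $N_j$ is the number of $m$ with $2n\alpha_m>2^{-j}$, then it follows that $\log\omega(j)\ll1+N_j$. Since $\sum_j2^{-j}N_j\le4n\sum_m\alpha_m$, condition (B) holds.

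\subsection{A sequence of generating sets}
For the rest of this section we assume (B) or (RD), and we use the notation of Section \ref{sec.Dioph}. Implied constants depend only on $k$.

We will build a hierarchy with boundedly many local configurations at each level, all of which appear near every point of the next level. This is the mechanism in Durand's $S$-adic description of linear recurrence \cite{Dur}. Our hierarchy consists of substitutions on discrete surfaces, in the spirit of \cite{AI}. The difficulty is that the changes of basis between the $b^{\ell,j}$ are unbounded. We get around it by using more than $k$ generators, and by performing each change of basis one binary digit at a time. Condition (B) says that the resulting delays have a summable cost in the internal space.

\begin{prop}\label{prop.Gen}
Let $N=4(d+2k)$ and $\ep\in(0,1)$. There is a $\lambda\ge1$ such that, for every $\zeta>0$, there are arbitrarily large integers $K$ for which one can find scales $r_m=r_0K^m$ and lists $G_m=(g_{m,1},\ldots,g_{m,N})\in\Gamma^N$, $m\ge0$, with the following properties.
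\begin{itemize}
\item[(G1)] $|\bar g_{m,l}|\le2r_m$ for all $l$, and $|\bar g_{m,l}-r_me_l|\le r_m/(4d)$ for $l\le d$.
\item[(G2)] Each entry of $G_{m+1}$ can be written as $\sum_la_lg_{m,l}$, with integers $a_l$ satisfying $|a_l|\le\ep K$ for $l>d$.
\item[(G3)] The numbers $\delta_m=\max_l|g_{m,l}^*|$ have a finite sum.
\item[(G4)] Under {\rm (RD)} there are infinitely many levels $a$, called {\bf special}, such that for some $\ell\in\LL$ the list $G_a$ contains $b^{\ell,0}$ and
\[r_a=\lambda R_\ell,\qquad\delta_a\le\lambda\theta_\ell,\qquad\sum_{m>a}\delta_m\le\zeta\theta_\ell.\]
\end{itemize}
\end{prop}
\begin{proof}
We choose constants in the following order: an integer $M$ which is large in terms of $\ep$ and $k$; then $\lambda=C_0MQ_0$, with $C_0$ large in terms of $k$; then a large integer $j_0$; and last $K=2^{\kappa n}$, with $\kappa$ a large integer. Let
\[T_j=j+\lceil d\log_2Q_{j+2}\rceil,\]
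so that $\sum_j2^{-j}T_j<\infty$. If $\LL$ is infinite, replace it by a sufficiently sparse infinite subset of one residue class modulo $\kappa d$. Put $r_0=\lambda R_{\min\LL}$. Each $\ell\in\LL$ then corresponds to a level $a$ with $r_a=\lambda R_\ell$.

Given a basis $b$ of $\Gamma$ and $v\in\R^k$, let $[v]\in\Gamma$ be obtained by rounding down the coordinates of $v$ in $b$. We identify $\R^d$ with $\R^d\times\{0\}$. All lists below are padded with zeros to length $N$.

\emph{Definition of the lists.} At the level $a$ corresponding to $\ell$ we use $b=b^{\ell,0}$, and $G_a$ consists of the $d+2k$ vectors
\[[r_ae_1],\ldots,[r_ae_d],\quad b,\quad Mb.\]
Let $a'$ be the next such level, corresponding to $\ell'$, with $a'=\infty$ if $\LL=\{0\}$. Divide the levels $a<m<a'$, in increasing order, into {\bf stages} $j=j_0,j_0+1,\ldots$, where stage $j$ has $T_j$ levels. An incomplete final stage is merged with the one before it. Since $\LL$ is sparse, there is at least one complete stage.

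At a level $m$ in stage $j$ we use $b=b^{\ell,j}$. The {\bf targets} of level $m$ are $r_me_1,\ldots,r_me_d$ and, if $a'<\infty$, the representatives in $[0,r_m)^d$ of $\bar g$ modulo $r_m\Z^d$, for the $d+2k$ vectors $g$ of $G_{a'}$. The list $G_m$ consists of the roundings $[v]$ of the targets, the vectors of $b$ and $Mb$, and some further vectors, called carries, which we define next.

Call the entries other than carries and padding {\bf principal}. Each list has at most $N/2$ of them. For a principal entry $g$ of $G_{m+1}$, let $v(g)=\bar g$ if $m+1=a'$. Otherwise, let $v(g)$ be the corresponding target if $g$ is a rounding, and let $v(g)=0$ if it is not. If $m$ is the highest level of its stage, then its {\bf carries} are the vectors
\[c=g-[v(g)],\qquad g\text{ a principal entry of }G_{m+1},\]
where the rounding uses the basis $b$ of level $m$. The carries of a lower level $m-t$ of the same stage are obtained from these by dividing their coordinates in $b$ by $2^t$ and rounding towards zero.

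\emph{Sizes.} A carry $c$ at the highest level of stage $j$ satisfies
\begin{equation}\label{eqn.Carry}
|\bar c|\ll MQ_{j+1}R_\ell,\qquad|c^*|\ll M2^{-j}\theta_\ell.
\end{equation}
Indeed, $v(g)-[v(g)]\in O(1)\B_{\ell,j}$. If $m+1<a'$, then $g-v(g)\in O(M)\B_{\ell,j+1}$. If $m+1=a'$, then $g-v(g)=(0,g^*)$ with $|g^*|\ll M\theta_{\ell'}$, and $\ell'-\ell\ge a'-a\ge T_j\ge j$. The bounds \eqref{eqn.Carry} then also hold for the other carries of the stage, for $b$ and $Mb$, and for all rounding errors.

By Lemma \ref{lem.Bases}(ii), the coordinates of $c$ are $\ll MQ_{j+1}^d2^{-jn}$. If $j_0$ is large, they are less than $2^{T_j-1}$ in absolute value. Consequently \emph{the carries at the lowest level of each stage are zero}.

In stage $j$ we have $r_m\ge\lambda Q_{j+1}R_\ell$. For $j=j_0$ this holds because $K$ is large, and for $j>j_0$ because $m-a\ge T_{j-1}\ge\log_2Q_{j+1}$. So (G1) follows from \eqref{eqn.Carry} and the choice of $\lambda$. At level $a$, both (G1) and the bound $\delta_a\le\lambda\theta_\ell$ follow directly from Lemma \ref{lem.Bases}(i). Also
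\[\sum_{a<m<a'}\delta_m\ll M\theta_\ell\sum_{j\ge j_0}2^{-j}(T_j+T_{j+1}),\]
so the left side is at most $\zeta\theta_\ell/2$ if $j_0$ is large. If $\LL$ is sparse enough, the levels $m\ge a'$ also contribute at most $\zeta\theta_\ell/2$. This proves (G3) and (G4).

\emph{Proof of {\rm (G2)}.} Let $b$ be the basis of level $m$. A lattice vector whose coordinates in $b$ are $O(K)$ is an integer combination of $b$ and $Mb$ with coefficients $O(M+K/M)$. By our choices these are at most $\ep K$. Call such a vector {\bf cheap}.

Suppose that $a<m<a'$, and let $g$ be a principal entry of $G_{m+1}$. Then $v(g)$ is a sum $\sum_{l\le d}a_lr_me_l$, with integers $|a_l|\le3K$, plus at most one other target of level $m$. So $[v(g)]$ differs by a cheap vector from the same combination of rounded targets. If $m$ is highest in its stage, then $g$ is $[v(g)]$ plus a carry of level $m$, and all non-principal entries of $G_{m+1}$ are zero. If $m$ is not highest, then $g$ is equal to $[v(g)]$ or belongs to $b$ or $Mb$, and each carry of level $m+1$ is twice a carry of level $m$ plus a cheap vector. In either case (G2) holds.

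Finally, let $m=a$. Any entry $g$ of $G_{a+1}$ satisfies $|\bar g|\le2Kr_a$ and $|g^*|\ll M\theta_\ell$. Choose integers $|a_l|\le3K$ with $g-\sum_la_lr_ae_l\in O(\lambda)\B_{\ell,0}$. Then $g-\sum_la_l[r_ae_l]$ has coordinates $\ll\lambda Q_0^d+K\ll K$, so it is cheap.
\end{proof}

\subsection{Discrete Lipschitz graphs}
Let $\Lambda_m\subseteq\R^d\times\Z^{N-d}$ be the image of $\Z^N$ under the linear map
\[\Phi_m(t)=\Big(r_m^{-1}\sum_lt_l\bar g_{m,l}\,;\ t_{d+1},\ldots,t_N\Big).\]
We write points of $\R^N$ as $(y,h)$, and call $y\in\R^d$ the position and $h$ the height. By (G1), the norms of $\Phi_m$ and $\Phi_m^{-1}$ are $O(1)$, and the points of $\Lambda_m$ of any given integer height form a $1$-dense set.

Define a linear map $g_m:\R^N\to\R^k$ by $g_m(\Phi_mt)=\sum_lt_lg_{m,l}$. It sends $\Lambda_m$ into $\Gamma$, the first component of $g_m(y,h)$ is $r_my$, and $|g_m(z)^*|\ll\delta_m|z|$. The integers in (G2) define a linear map $A_m$ of $\R^N$ with
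\[A_m\Lambda_{m+1}\subseteq\Lambda_m\qquad\text{and}\qquad g_mA_m=g_{m+1}.\]
This map multiplies positions by $K$, and the height of $A_mz$ is $\ll\ep K|z|$.

For a $1$-Lipschitz function $f:\R^d\to\R^{N-d}$ let
\[X[f]=\{(y,h)\in\Lambda_m:|h-f(y)|\le2\}.\]
A {\bf surface of level $m$} is a subset of $\Lambda_m$ which, over each bounded set, agrees with some $X[f]$. A surface is $1$-dense, it has at most $M_0=O(1)$ points over any ball of radius $1$, and any two of its points satisfy $|h-h'|\le|y-y'|+4$.

We will modify functions by means of the McShane--Whitney extension formula.

\begin{lemma}\label{lem.Paste}
Let $f:\R^d\to\R^{N-d}$ be $\frac12$-Lipschitz. Let $\chi$ be defined on a union of balls at mutual distances at least $4H$, and suppose that $\chi$ is $1$-Lipschitz on each ball and that $|\chi-f|\le H$. Define, coordinate by coordinate,
\[\chi^+(y)=\inf_{y'}\big(\chi(y')+|y-y'|\big),\qquad\chi^-(y)=\sup_{y'}\big(\chi(y')-|y-y'|\big),\]
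and $\tilde f=\max(\chi^-,\min(f,\chi^+))$. Then $\tilde f$ is a $1$-Lipschitz extension of $\chi$ with $|\tilde f-f|\le H$, and $\tilde f(y)$ is determined by $f(y)$ and the restriction of $\chi$ to $B(y,2H)$.
\end{lemma}
\begin{proof}
For $y,y'$ in different balls, $|\chi(y)-\chi(y')|\le2H+|y-y'|/2\le|y-y'|$. So $\chi$ is $1$-Lipschitz, and $\chi^-\le\chi^+$ are $1$-Lipschitz extensions of it. A term of the infimum is at least $f(y)-H+|y-y'|/2$, and a term of the supremum is at most $f(y)+H-|y-y'|/2$. This gives $|\tilde f-f|\le H$, and shows that terms with $|y-y'|>2H$ do not affect $\tilde f(y)$.
\end{proof}

Consider the sets $(X-x)|_{B(0,10)}$, where $X$ is a surface of level $m$ and $x\in X$. We call them {\bf configurations}. They are subsets of $\Lambda_m\cap B(0,14)$, so there are $O(1)$ of them. Each has the form $X[f]|_{B(0,10)}$, with $|f|\le12$ on $B(0,10)$. Translate them to well separated lattice points of height $0$, and apply Lemma \ref{lem.Paste} to the zero function with $H=12$. We obtain a radius $10\le\rho\ll1$, independent of $m$, and a $1$-Lipschitz function $\chi_m$ with $|\chi_m|\le12$, such that
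\begin{equation}\label{eqn.Cat}
\text{every configuration of level $m$ occurs in $X[\chi_m]$, entirely over $B(0,\rho)$.}
\end{equation}

Next, to a surface $X$ of level $m+1$ we associate the function
\[f_X(y)=\frac{\sum_{(y',h)\in X}\psi(y-y')h}{\sum_{(y',h)\in X}\psi(y-y')},\qquad\psi(y)=\max(0,2-|y|).\]
The denominator is at least $1$, and locally the sums involve $O(1)$ points whose heights differ by $O(1)$. So $f_X$ is $O(1)$-Lipschitz. Also
\begin{equation}\label{eqn.Near}
|f_X(y)-h|\le|y-y'|+6\quad\text{for all }(y',h)\in X.
\end{equation}
The map $A_m$ sends the graph of $f_X$ to the graph of an $O(\ep)$-Lipschitz function $\hat f_X$. We now fix $\ep$, depending only on $k$, so that $\hat f_X$ is always $\frac12$-Lipschitz. This also fixes $\lambda$.

\subsection{The substitution rules}
The remaining constants are chosen in the following order. Let $H_0\ge2$ be a large multiple of $\lambda Q_0^d$, and let
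\[H=H_0+12+\rho,\qquad D=2\rho+4H.\]
Under (RD), let $\eta$ be given by Lemma \ref{lem.Bases}(iii) for the constant $D\lambda$, and let $\zeta$ be a small multiple of $\eta/H$. Under (B), take $\zeta=1$ and regard no level as special. Finally, apply Proposition \ref{prop.Gen} with $K\ge M_0(D+2)$.

\begin{lemma}\label{lem.Sites}
To each surface $X$ of level $m+1$ one can assign a set $S(X)\subseteq\Lambda_m$ of {\bf sites}, so that the following hold.
\begin{itemize}
\item[(S1)] $S(X)$ is $3K$-dense, the positions of distinct sites are at least $D$ apart, and each site $(y,h)$ satisfies $|h-\hat f_X(y)|\le H_0$.
\item[(S2)] $S(X+z)=S(X)+A_mz$ for $z\in\Lambda_{m+1}$, and the sites over $B(Ky,K)$ are determined by $X|_{B(y,4)}$.
\item[(S3)] If $m$ is special, with index $\ell$, then $g_m(S(X))$ is the set of all $\gamma\in\Gamma$ for which there is an $x\in X$ with
\begin{equation}\label{eqn.Anchor}
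\gamma-g_{m+1}(x)\in B(0,r_{m+1})\times B(0,\eta\theta_\ell).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We order $\R^N$ lexicographically. This order is invariant under translation, and (S2) will be clear from the definitions in both cases.

Suppose that $m$ is not special. Call $x\in X$ a peak if it is the largest point of $X$ whose position is within $1/M_0$ of that of $x$. Positions of distinct peaks are more than $1/M_0$ apart. From any point of $X$, move repeatedly to a larger point whose position is within $1/M_0$ of the current one. By the definition of $M_0$, a peak is reached in fewer than $M_0$ moves. So the peaks are $2$-dense. For each peak $(y,h)$, take as a site the least point of $\Lambda_m$ within distance $1$ of $(Ky,\hat f_X(Ky))$. Then (S1) holds, since $K/M_0-2\ge D$.

Now suppose that $m$ is special, and let $\gamma$ and $x$ satisfy \eqref{eqn.Anchor}. Put $y=\bar\gamma/r_m$ and $w=(y,\hat f_X(y))$. By \eqref{eqn.Near}, $w$ is the image under $A_m$ of a point within distance $7$ of $x$. Hence
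\[|g_m(w)^*-\gamma^*|\le\eta\theta_\ell+O(\delta_{m+1})\ll\theta_\ell.\]
Choose $z_0\in\Lambda_m$ within distance $1$ of $w$. By (G4), $\gamma-g_m(z_0)\in O(\lambda)\B_{\ell,0}$. Since $G_m$ contains $b^{\ell,0}$, Lemma \ref{lem.Bases}(ii) shows that this vector is $g_m(z_1)$ for some $z_1\in\Lambda_m$ with $|z_1|\ll\lambda Q_0^d$. So there is a point $(y,h)\in\Lambda_m$ with $g_m(y,h)=\gamma$ and $|h-\hat f_X(y)|\le H_0$. We take the least such point as the site of $\gamma$.

These sites are $K$-dense, since every point of $g_{m+1}(X)$ has one. Suppose that the sites of $\gamma_1$ and $\gamma_2$ have positions within $D$ of each other. Since $D\le K$, the corresponding points $x_1,x_2\in X$ have positions within $3$ of each other, and so $|x_1-x_2|\le7$. Therefore
\[|\bar\gamma_1-\bar\gamma_2|\le D\lambda R_\ell,\qquad|\gamma_1^*-\gamma_2^*|\le2\eta\theta_\ell+O(\zeta\theta_\ell)\le3\eta\theta_\ell,\]
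and $\gamma_1=\gamma_2$ by the choice of $\eta$.
\end{proof}

For each site $(y,h)$ define $\chi(y+u)=h+\chi_m(u)$ for $|u|\le\rho$. By (S1), Lemma \ref{lem.Paste} applies to $\hat f_X$ and $\chi$. It gives a function $\tilde f$, and we put
\[\sigma_m(X)=X[\tilde f].\]
Thus $\sigma_m$ takes surfaces of level $m+1$ to surfaces of level $m$. It has the following properties.
\begin{itemize}
\item[(R1)] $\sigma_m(X+z)=\sigma_m(X)+A_mz$ for $z\in\Lambda_{m+1}$, and the part of $\sigma_m(X)$ over $B(0,Kt)$ is determined by $X|_{B(0,t+4)}$.
\item[(R2)] For each site $z$, the set $\sigma_m(X)-z$ agrees with $X[\chi_m]$ over $B(0,\rho)$.
\item[(R3)] If $z\in\sigma_m(X)$ has position $Ky$, and $x\in X$ lies over $B(y,2)$, then
\[|g_m(z)^*-g_{m+1}(x)^*|\ll H(\delta_m+\delta_{m+1}).\]
\end{itemize}
Property (R1) follows from (S2) and Lemma \ref{lem.Paste}, since $\rho+2H\le K$, and (R2) holds by construction. For (R3), note that $z$ is within $H+2$ of $A_m(y,f_X(y))$, while $(y,f_X(y))$ is within $8$ of $x$.

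\subsection{A linearly repetitive set}
There are surfaces $X_m\ni0$ of level $m$, and points $t_m\in\Lambda_m$, such that
\[X_m=\sigma_m(X_{m+1})-t_m\quad\text{for all }m\ge0.\]
To see this, start from $X[0]$ at a high level and work downwards, each time choosing $t_m\in\sigma_m(X_{m+1})$ over $B(0,1)$. Since $0\in X_{m+1}$, the point $t_m$ lies in a finite set which does not depend on the starting level. Likewise there are only finitely many possibilities for each $X_m|_{B(0,r)}$. A diagonal argument and (R1) now give the required sequence.

Let $c_0=0$ and $c_{m+1}=c_m-g_m(t_m)$, and define
\[Z^{(m)}=g_m(X_m)+c_m=g_m(\sigma_m(X_{m+1}))+c_{m+1},\qquad Z=Z^{(0)}.\]
The set $Z^{(m)}\subseteq\Gamma$ is $r_m$-dense. By (R3), if $\gamma\in Z^{(m)}$ and $\gamma'\in Z^{(m+1)}$ satisfy $|\bar\gamma-\bar\gamma'|\le2r_{m+1}$, then $|\gamma^*-\gamma'^*|\ll H(\delta_m+\delta_{m+1})$. So if we fix $y\in\R^d$ and choose $\gamma_m\in Z^{(m)}$ over $B(y,r_m)$, then $\gamma_m^*$ converges, by (G3). Applying the same estimate to late terms of two such sequences shows that the limit $w_0$ depends neither on $y$ nor on the choices. Every point of $Z^{(m)}$ belongs to such a sequence, so
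\begin{equation}\label{eqn.Tail}
|\gamma^*-w_0|\ll H\sum_{l\ge m}\delta_l\quad\text{for all }\gamma\in Z^{(m)}.
\end{equation}
In particular, $Z^*$ is bounded.

Let $z\in\Lambda_m$ and $\gamma=g_m(z)+c_m$. By induction on $m$, the first part of (R1) gives
\[Z-\gamma=g_0\big(\sigma_0\cdots\sigma_{m-1}(X_m-z)\big).\]
Since $2+4(1+K^{-1}+K^{-2}+\cdots)\le10$, the second part of (R1) shows that
\begin{equation}\label{eqn.Local}
(Z-\gamma)|_{B(0,2r_m)}\ \text{ is determined by }\ (X_m-z)|_{B(0,10)}.
\end{equation}
As $Z^{(m)}$ is $r_m$-dense, any patch of size $r_m$ in $Z$ lies within a set of the form on the left, with $z\in X_m$. By \eqref{eqn.Cat}, (S1), and (R2), the points of $X_m$ with the same configuration as $z$ are $(3K+\rho)$-dense. So the occurrences of the patch are $(3K+\rho+1)r_m$-dense. Since $r_{m+1}/r_m$ is constant, $Z$ is LR.

We can now finish the proof of Theorem \ref{thm.Brjuno}. Assume (B), and let $\W$ and $s$ be given. Properties (G1)--(G3) survive if we discard finitely many initial levels before carrying out the construction. By \eqref{eqn.Tail}, we can therefore make the diameter of $Z^*$ as small as we like. Then $Z^*+\beta^*+s\subseteq\W$ for some $\beta\in\Gamma$, and $Z+\beta$ is an LR subset of $Z_s$.

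\subsection{Construction of the window}
Assume (RD), and let $a$ be a special level with index $\ell$. By \eqref{eqn.Tail}, (G4), and the choice of $\zeta$, every $\gamma'\in Z^{(a+1)}$ satisfies $|\gamma'^*-w_0|\le\eta\theta_\ell/2$.

Let $\gamma$ be \emph{any} point of $\Gamma$ with $|\gamma^*-w_0|\le\eta\theta_\ell/2$. Since $Z^{(a+1)}$ is $r_{a+1}$-dense, $\gamma-c_{a+1}$ satisfies \eqref{eqn.Anchor} for some $x\in X_{a+1}$. By (S3), it is equal to $g_a(z)$ for a site $z$. Then $\gamma=g_a(z-t_a)+c_a$ and, by (R2), the set $X_a-(z-t_a)$ agrees with $X[\chi_a]$ over $B(0,10)$. From \eqref{eqn.Local} we conclude that
\begin{equation}\label{eqn.Bohr}
(Z-\gamma)|_{B(0,2r_a)}\ \text{ is the same for all $\gamma\in\Gamma$ with }|\gamma^*-w_0|\le\eta\theta_\ell/2.
\end{equation}

Let $U^+$ be the union of the open balls $B\subseteq\R^n$ such that every $\gamma\in\Gamma$ with $\gamma^*\in B$ lies in $Z$. Let $U^-$ be the union of those for which no such $\gamma$ lies in $Z$. Since $\Gamma^*$ is dense, these open sets are disjoint, and $U^+$ is contained in the closure of $Z^*$.

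By \eqref{eqn.Bohr}, if $\beta\in\Gamma$ and $|\bar\beta|\le r_a$, then the open ball of radius $\eta\theta_\ell/2$ about $w_0+\beta^*$ lies in $U^+$ or in $U^-$. Given $w\in\R^n$, let $\beta$ be the rounding of $(0,w-w_0)$ in the basis $b^{\ell,0}$. Then $|\bar\beta|\le r_a$ by the choice of $\lambda$, and $|w_0+\beta^*-w|\ll\theta_\ell$. So $U^+\cup U^-$ fills a fixed positive proportion of a ball of radius $O(\theta_\ell)$ about $w$. This holds for arbitrarily small $\theta_\ell$. By the Lebesgue density theorem, the complement of $U^+\cup U^-$ has measure zero.

Let $\W$ be the closure of $U^+$. It is compact, it is the closure of its interior, and its boundary misses $U^+\cup U^-$ and so has measure zero. Choose $s$ with $\Gamma^*+s\subseteq U^+\cup U^-$, which is true for almost every $s$. Given $r$, only finitely many $\gamma\in\Gamma$ over $B(0,r)$ have $\gamma^*+s$ within distance $1$ of $Z^*$. If $\beta\in\Gamma$ and $\beta^*$ is close enough to $s$, then for each of them the points $\gamma^*+s$ and $\gamma^*+\beta^*$ lie in the same one of $U^+$ and $U^-$. Hence $Z_s$ agrees with $Z-\beta$ over $B(0,r)$.

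Thus every bounded part of $Z_s$ is a translate of a part of $Z$. It follows that $\W$ is nonempty and that $Z_s$ is LR. By Section \ref{sec.Patterns}, the same is true for every regular $s$. This proves the first assertion of Theorem \ref{thm.Window}. The second is proved in Section \ref{sec.Metric}.

\section{Proof of Theorem \ref{thm.PQ}}\label{sec.PQ}
By the results quoted in Section \ref{sec.PQdef}, we need only show that (PQ) implies LR. As in the arguments of Boshernitzan and of \cite{BBL}, we add up the densities of disjoint sets belonging to different scales. Condition (U) is avoided by defining these sets through a distance function.

Let $Y$ have covering radius $R$, and suppose that $\nu'\ge q>0$ for all patches of radius at least $1$. It is enough to consider a patch $P$ of radius $r\ge\max(1,R)$. Let $h(x)$ be the Euclidean distance from $x$ to the set of occurrences of $P$, and suppose that $h$ takes a value of at least $4^Jr$.

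Let $t=4^jr$ with $1\le j\le J$. Since $h$ is $1$-Lipschitz and vanishes somewhere, it takes the value $t$, and so there is a $y\in Y$ with $3t/4\le h(y)\le5t/4$. The patch $P_j$ of radius $2t$ at $y$ determines all occurrences of $P$ within $7t/4$ of its center. Therefore $h(y')=h(y)$ at every occurrence $y'$ of $P_j$, and the ball of radius $t/4$ about $y'$ is contained in
\[D_j=\{x\in\R^d:t/2\le h(x)\le3t/2\}.\]
Hence $D_j$ has lower density at least $8^{-d}\nu'(P_j)\ge8^{-d}q$. The sets $D_1,\ldots,D_J$ are disjoint, so $J\le8^d/q$. It follows that $h\le4^{1+8^d/q}\,r$ everywhere, and $Y$ is LR.

\section{Measure and category results}\label{sec.Metric}
If $L$ is badly approximable then, by Section \ref{sec.Dioph}, it satisfies (RD) with $\tau=n/d$. To treat typical $L$, fix $\tau>n/d$ with $\tau(d-1)<n$, and choose the entries of $L$ uniformly at random modulo $1$. For $\xi\ne0$ the vector $L^T\xi$ is then uniformly distributed in $\R^d/\Z^d$. For given $\ell$ and $C$, the probability that the inequality in (RD) fails for some $j$ is therefore
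\[\ll\sum_{j\ge0}2^{(\ell+j)n}\big(C2^{\ell n/d+\tau j}\big)^{-d}\ll C^{-d},\]
uniformly in $\ell$. By Fatou's lemma, the probability that this happens for all large $\ell$ is also $\ll C^{-d}$. Letting $C\to\infty$ completes the proof of Theorem \ref{thm.Window}.

We turn to Corollary \ref{cor.Size}. Almost every $L$ gives aperiodic sets, so the statement about full measure follows from Theorem \ref{thm.Window}. The series in (B), regarded as a function of an arbitrary matrix $L$ with values in $[0,\infty]$, is lower semicontinuous and is infinite at rational matrices. It therefore diverges on a dense $G_\delta$ set, and meagreness follows from Theorem \ref{thm.Brjuno}.

Now suppose that a convex or piecewise $C^1$ window gives an aperiodic LR set. Since each $m_j\ge1$, condition (LR1) forces $d\ge n$. If $n=1$, then (LR2) implies that $L$ is badly approximable, and such $L$ form a null set. If $n\ge2$, then Section \ref{sec.Poly} provides two linearly independent integer vectors $(x_1,y_1)$ and $(x_2,y_2)$ for which $y_1-Lx_1$ and $y_2-Lx_2$ are parallel. This confines $L$ to a countable union of proper algebraic subvarieties, and the corollary is proved.

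\section{Examples}

\subsection{Round windows}
If $n\ge2$, then no aperiodic cut and project set whose window is a Euclidean ball, or any other strictly convex body, is LR or satisfies a subadditive ergodic theorem. This is so even for the physical space of the Ammann--Beenker tiling, for which the usual octagonal window gives an LR set.

\subsection{Lines in high dimensions}
Let $d=1$, $k\ge3$, and $L(x)=(\alpha x,\alpha^2x,\ldots,\alpha^{k-1}x)$ with $\alpha=2^{1/k}$. Since $1,\alpha,\ldots,\alpha^{k-1}$ is a basis of a real number field, $L$ is badly approximable \cite[Chapter V]{Cas1}. Some window with boundary of measure zero therefore gives an LR set. By Corollary \ref{cor.Size}, no such window is convex or piecewise $C^1$.

\subsection{Lines in the plane}
Let $k=2$, and let $q_i$ be the denominators of the convergents to the slope of $E$. Condition (B) then takes its classical form $\sum_iq_i^{-1}\log q_{i+1}<\infty$. An interval window can give an LR set only if $q_{i+1}/q_i$ is bounded. By Theorem \ref{thm.Window}, almost every slope has some window which does, although $q_{i+1}/q_i$ is almost surely unbounded. If $q_{i+1}\ge e^{q_i}$ infinitely often, then no window does.

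A Liouville slope with $q_{i+1}\le\exp(\sqrt{q_i})$ for all large $i$ satisfies (B) but not (RD). Its cut and project sets all contain LR Delone subsets, but our results do not decide whether one of them is itself LR. We leave this gap as an open problem.

\begin{problem}
Determine exactly which physical spaces admit a window giving an LR cut and project set. The answer lies between conditions {\rm (RD)} and {\rm (B)}.
\end{problem}

\end{document}
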